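\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uV}{\underline{V}}
\newcommand{\tu}{\tilde u}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cupl}{cupl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions of nonlinear Schr\"odinger equations\\
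with an optimal number of peaks at a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-\e^2\Delta v+V(x)v=f(v)$ in $\R^N$, $N\ge3$, with a
Berestycki--Lions nonlinearity $f$. Let $K$ be the bottom of a well of $V$.
Cingolani, Jeanjean and Tanaka found $\cupl(K)+1$ positive solutions
concentrating at $K$. We add two conditions of Sard type, which hold
automatically if $f\in C^1$ and $V\in C^N$, and prove that if $\cupl(K)\ge1$
there is a positive solution with $k$ peaks near $K$ for every $k\le c/\e$.
The number of solutions is thus at least of order $\e^{-1}$. It is at least of
order $\e^{-2}$ if $K$ has cohomology in some degree $\ge2$. An example shows
that the range of $k$ is optimal. Neither uniqueness nor nondegeneracy is
assumed for the limit problem.
\end{abstract}

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation in the semiclassical
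regime are described by
\begin{equation}\label{eq:v}
-\e^2\Delta v+V(x)v=f(v),\qquad v>0,\quad v\in H^1(\R^N),
\end{equation}
with $\e>0$ small. We take $N\ge3$. In terms of $u(y)=v(\e y)$ and
$V_\e(y)=V(\e y)$, the equation reads $-\Delta u+V_\e u=f(u)$. Freezing the
potential gives the limit problems
\begin{equation}\label{eq:lim}
-\Delta U+aU=f(U),\qquad U>0,\quad U\in H^1(\R^N).
\end{equation}
We are concerned with the number of solutions produced by a single well of
$V$. The potential satisfies
\begin{itemize}
\item[(V1)] $V\in C(\R^N,\R)$ and $\uV=\inf V>0$;
\item[(V2)] $m_0=\inf_\Omega V<\inf_{\partial\Omega}V$ for some bounded domain
$\Omega$,
\end{itemize}
and we put $K=\{x\in\Omega:V(x)=m_0\}$. The nonlinearity satisfies the
conditions of Berestycki and Lions \cite{BL}:
\begin{itemize}
\item[(f1)] $f\in C(\R,\R)$;
\item[(f2)] $f(s)=o(s)$ as $s\to0$;
\item[(f3)] $f(s)=o(s^p)$ as $s\to\infty$ for some $p\in(1,\frac{N+2}{N-2})$;
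\item[(f4)] $F(s_0)>\frac12m_0s_0^2$ for some $s_0>0$, where $F(s)=\int_0^sf$.
\end{itemize}

Solutions with one peak were constructed by Floer and Weinstein \cite{FlW} by a
reduction method, and by Rabinowitz \cite{R} and del Pino and Felmer \cite{DF}
by variational methods. Byeon and Jeanjean \cite{BJ} obtained one under the
hypotheses above. For pure powers, the number of such solutions is bounded
below by a Lusternik--Schnirelmann category of $K$ \cite{CL,AMS}. Under
(f1)--(f4), and for bounded $V$, Cingolani, Jeanjean and Tanaka \cite{CJT}
proved that there are at least $\cupl(K)+1$ of them. Here $\cupl$ is the
cup-length in Alexander--Spanier cohomology with coefficients in a field $\F$.

Positive peaks attract each other, and they cannot cluster at a nondegenerate
minimum of $V$ \cite{KW}. The topology of $K$ can keep them apart. Dancer, Lam
and Yan \cite{DLY} used this to find multi-peak solutions for pure powers. The
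result closest to ours is due to Jin \cite{Jin}. It gives a $k$-peak solution
when $f$ is a $C^1$ Berestycki--Lions nonlinearity with $f(s)=o(s^{1+\theta})$
at $0$ for some $\theta>0$, and $K$ is a closed manifold or a polyhedron with
nonzero top homology mod $2$. There $k$ is fixed and $\e<\e(k)$, so no growth
rate for the number of solutions results. For the singularly perturbed Neumann
problem with a pure power, the largest possible number of peaks was found up to
a logarithm by Lin, Ni and Wei \cite{LNW}, and to the exact order by Ao, Wei
and Zeng \cite{AWZ}. These two papers rely on nondegeneracy and on the
maximization of a reduced energy. Neither is available here.

We determine how many peaks the topology of a well guarantees. Let $E$ be the
least energy of \eqref{eq:lim} with $a=m_0$, and let $S$ be the set of least
energy solutions which are radial about $0$. We need two more conditions.
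\begin{itemize}
\item[(V3)] $V$ is Lipschitz near $K$. Every neighborhood of $K$ contains the
closure of a bounded open set $\Lambda\supset K$ of class $C^2$ such that
$\nabla V\cdot\nabla d_\Lambda\ge\gamma$ a.e.\ near $\partial\Lambda$, for some
$\gamma=\gamma(\Lambda)>0$. Here $d_\Lambda$ is the signed distance to
$\partial\Lambda$, negative in $\Lambda$.
\item[(f5)] There are numbers $\ell>E$, arbitrarily close to $E$, which are not
the energy of any solution of \eqref{eq:lim} with $a=m_0$.
\end{itemize}
Both follow from smoothness alone. If $V$ is of class $C^N$ near $K$, Sard's
theorem gives (V3), with $\Lambda$ a regular sublevel set. If $f\in C^1$, then
(f5) holds by Lemma \ref{lem:sard}.

For $\eta>0$, a solution $v$ of \eqref{eq:v} is called a
\emph{$(k,\eta)$-solution} if there are $\xi_1,\dots,\xi_k\in\R^N$ and
$U_1,\dots,U_k\in S$ such that
\[
\dist(\xi_i,K)<\eta,\qquad |\xi_i-\xi_j|>\frac\e\eta\quad(i\ne j),\qquad
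\sup_{x\in\R^N}\Big|v(x)-\sum_{i=1}^kU_i\Big(\frac{x-\xi_i}\e\Big)\Big|<\eta .
\]
For small $\eta$ the number $k$ is determined by $v$, and the maximum principle
gives $v(x)\le C\sum_ie^{-c|x-\xi_i|/\e}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge3$. Assume {\rm(V1)--(V3)}, {\rm(f1)--(f5)} and $\cupl(K)\ge1$. For
every $\eta>0$ there are $c>0$ and a prime $\pp$ such that the following holds
for all $\e>0$ and all integers $k$ with $1\le k\le c/\e$.
\begin{itemize}
\item[\rm(i)] Problem \eqref{eq:v} has a $(k,\eta)$-solution.
\item[\rm(ii)] If $H^j(K;\F)\ne0$ for some $j\ge2$, for instance if
$\cupl(K)\ge2$, there are at least $\lfloor k/\pp\rfloor+1$ such solutions.
\end{itemize}
In particular, for small $\e$, there are at least $\lfloor c/\e\rfloor$
positive solutions with all their peaks within distance $\eta$ of $K$. In case
{\rm(ii)} there are at least $c'/\e^2$, with $c'>0$ independent of $\e$.
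\end{theorem}

Consequently, if $\e_n\to0$ and $\e_nk_n\to0$, there are
$(k_n,\eta_n)$-solutions with $\eta_n\to0$. This range cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Let $K$ be the unit circle of $\R^2\times\{0\}\subset\R^N$, let
$V=1+\min\{\dist(\cdot,K),1\}$, and let $f(s)=s_+^p$ with
$1<p<\frac{N+2}{N-2}$. Let $\e_n\to0$ and $k_n\ge1$. There exist $\eta_n\to0$
such that \eqref{eq:v} with $\e=\e_n$ has a $(k_n,\eta_n)$-solution for all
large $n$ if and only if $\e_nk_n\to0$.
\end{theorem}

\begin{remark}
The case $\cupl(K)\ge1$ is exactly the one in which \cite{CJT} gives more than
one solution. We do not need $V$ to be bounded. On the other hand, (V3) and
(f5) are not assumed in \cite{CJT}, and we do not know whether they can be
removed. Theorem \ref{thm:sharp} concerns the number of peaks; it is not an
upper bound for the number of solutions.
\end{remark}

When $k$ is of order $1/\e$, the total energy no longer controls a single peak.
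We therefore impose constraints on each peak and on each pair of peaks, and
prove that none of them is active at a constrained critical point. The
difficulty is that the force between neighboring peaks may be much larger than
the force of order $\e$ exerted by $V$, and under (f1)--(f4) we have no
expansion for it. We use instead an exact inequality expressing that this force
is attractive (Lemma \ref{lem:rearr}). It is an infinitesimal form, with
variable speed, of Brock's continuous Steiner symmetrization \cite{Br}; the
computation with pairs of intervals in its proof is close to the one in
\cite{CHVY}. Applied along parallel lines, it excludes collisions. Applied
along rays, it keeps the peaks in the well and yields Theorem \ref{thm:sharp}.
We also borrow the truncation of \cite{DF}, the use of the Pohozaev functional
and of local barycenters from \cite{BT,CJT,CPS}, and a convex function
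introduced by Graf \cite{Gr} in scattering theory.

Section 2 treats the limit problem. Section 3 introduces the functional and the
constraints, and Section 4 shows that the constraints on the positions are
inactive. The theorems are proved in Section 5.

\section{Preliminaries}

We set $f(s)=0$ for $s\le0$ and write $B_r=B(0,r)$. The letters $c,C$ denote
positive constants independent of $\e$, of $k$ and of the parameter $R$
introduced below.

\subsection{The limit problem}

We use the following known facts about \eqref{eq:lim} with $a=m_0$. Least
energy solutions exist \cite{BL}. Each of them is radial and nonincreasing
about some point \cite{BJM}. The set $S$ is compact in $H^1$, and its elements
decay exponentially, uniformly \cite[Proposition 1]{BJ}. Finally, $E$ is the
infimum of the energy over the nonzero functions satisfying the Pohozaev
identity \cite{JT}. By dilation, the last fact gives
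\begin{equation}\label{eq:dil}
\int\Big(F(v)-\frac{m_0}2v^2\Big)\le\frac{N-2}2\,E
\Big(\frac{\|\nabla v\|_2^2}{NE}\Big)^{\frac N{N-2}}
\qquad\text{for all }v\in H^1(\R^N).
\end{equation}

\begin{lemma}\label{lem:sard}
If $f\in C^1$, the energies of the solutions of \eqref{eq:lim} with $a=m_0$
form a null set. In particular {\rm(f5)} holds.
\end{lemma}

\begin{proof}
Choose $s_1>0$ with $f'\le m_0/2$ on $[0,s_1]$. Since $f'-m_0<0$ near $0$,
every solution is radial and decreasing after a translation \cite{LN}. It
suffices to consider, for each integer $n$, the radial solutions with
$U(0)\le n$ and $U\le s_1$ outside $B_n$. Let $U_1,U_2$ be two of them.
Gronwall's lemma in $B_n$ and the maximum principle outside $B_n$ give
$\|U_1-U_2\|_2\le C_n|U_1(0)-U_2(0)|$. By the equations, the difference of the
energies is
\[
\int\Big[\tfrac12\big(f(U_1)+f(U_2)\big)(U_1-U_2)-F(U_1)+F(U_2)\Big]
=O\big(|U_1(0)-U_2(0)|^2\big).
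\]
Cutting $[0,n]$ into $j$ equal parts, we cover the energies by $j$ intervals of
length $O(j^{-2})$.
\end{proof}

\subsection{A local functional}

Fix $\delta>0$ such that $|f(s)|\le\uV s/4$ on $[0,\delta]$ and $U(0)>2\delta$
for $U\in S$. Fix $\rho\ge1$ such that $U\le\delta/4$ outside $B_\rho$ for
$U\in S$. Let $\zeta\in C_0^\infty(B_{3\rho};[0,1])$ equal $1$ on $B_{2\rho}$.
Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,\delta]$ and $0<\psi'\le1$ on
$(\delta,\infty)$. Put
\[
f_0(s)=\min\{f(s),\uV s_+/4\},\qquad f_1=f-f_0\ge0,\qquad
g(y,s)=f_0(s)+\zeta(y)f_1(s)-m_0s,
\]
and let $F_0,F_1,G$ be the primitives in $s$ vanishing at $0$. Note that
$f_1(s)=0$ for $s\le\delta$, and that $-g(y,s)s\ge\frac34\uV s^2$ for
$|y|\ge3\rho$. On $H^1(\R^N)$ define
\begin{gather*}
T(v)=\|\nabla v\|_2^2,\qquad W(v)=\int G(y,v),\qquad
\beta(v)=\int y\,\zeta(y)\psi(v),\\
L=\tfrac12T-W,\qquad P=\tfrac{N-2}2T-NW,\qquad
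M_t=L+A(P-t)^2+|\beta|^2,\qquad M=M_0 .
\end{gather*}
Let $\calO_r$ be the open $r$-neighborhood of $S$ in $H^1$.

\begin{lemma}\label{lem:local}
There is $A>0$ such that the following holds for all small $r>0$.
\begin{itemize}
\item[\rm(i)] $M\ge E$ on $\overline\calO_{2r}$, and $M=E$ on $S$.
\item[\rm(ii)] Let $U\in\overline\calO_{2r}$ satisfy $M_t'(U)+\nu'U=0$ with
$|t|\le r$ and $0\le\nu'\le r$. Then $U>0$ and $\beta(U)=0$, and the distance
from $U$ to $S$ in $C^1(\R^N)$ tends to $0$ uniformly as $r\to0$. The number
$P(U)-t$ is a positive multiple of $t+\frac N2\nu'\|U\|_2^2$. If $P(U)=t$, then
$U$ solves \eqref{eq:lim} with $a=m_0+\nu'$.
\item[\rm(iii)] $M$ satisfies the Palais--Smale condition in
$\overline\calO_{2r}$, and $\inf_{\partial\calO_r}M>E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $S$ we have $T=NE$, $P=0$, $\beta=0$ and $L=E$. Near $S$ write
$T=NE(1+s)$. Since $W$ is at most the left side of \eqref{eq:dil}, we have
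$L\ge E-Cs^2$. Also $L-E=Es+P/N$. Hence $L<E$ implies $|P|\ge c|s|$, and so
$L+AP^2\ge E$ near $S$ for large $A$. We take $A$ so large that in addition
$2A((N-2)T-NP)\ge2$ near $S$.

(ii) The equation is
\[
-\theta_1\Delta U+\nu'U=\theta_2\,g(y,U)-2(\beta(U)\cdot y)\,\zeta\psi'(U),
\]
where $\theta_1=1+2A(N-2)(P-t)$ and $\theta_2=1+2AN(P-t)$ are both $1+O(r)$.
Testing with the negative part gives $U\ge0$. Elliptic estimates give a uniform
$C^{1,\alpha}$ bound, and interpolation gives the closeness in $C^1$. The
strong maximum principle gives $U>0$. Since $U<\delta/2$ outside $B_\rho$, we
may replace $\zeta$ by $1$. Multiplying by $\nabla U$ we get
$\beta(U)\int\psi(U)=0$, so $\beta(U)=0$. The Pohozaev identity
$\frac{N-2}2\theta_1T=N\theta_2W-\frac N2\nu'\|U\|_2^2$ can be written as
\[
\big[2A((N-2)T-NP)-1\big](P-t)=t+\tfrac N2\nu'\|U\|_2^2 .
\]
If $P=t$, then $\theta_1=\theta_2=1$. This proves (ii).

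(iii) Test a Palais--Smale sequence $v_n$ with $\phi^2v_n$, where $\phi$ is a
slowly varying cutoff vanishing on a large ball. This shows that the tails of
$v_n$ are uniformly small in $H^1$. Local strong convergence of a subsequence
follows from Rellich's theorem and $\theta_1\ge\frac12$.

If $\inf_{\partial\calO_r}M=E$, Ekeland's principle now gives a critical point
$U\in\partial\calO_r$ with $M(U)=E$. By (ii), $U$ is a least energy solution
with $\beta(U)=0$. Its center is then $0$, so $U\in S$, a contradiction.
\end{proof}

We fix a small $r$; a few further restrictions on $r$, depending only on
$N,f,m_0,\uV$ and $\eta$, will appear below. By (f5) and Lemma \ref{lem:local}
there is $\ell\in(E,\inf_{\partial\calO_r}M)$ such that $\|M'\|$ is bounded away
from $0$ on $\{M=\ell\}\cap\overline\calO_r$. We fix $\tau,\nu\in(0,r)$ such
that, for $v\in\overline\calO_r$, $|t|\le\tau$ and $0\le\nu'\le\nu$,
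\begin{equation}\label{eq:tau}
N\nu\|v\|_2^2<\tau,\qquad\text{and}\qquad
M_t'(v)+\nu'v\ne0\quad\text{if }M(v)=\ell .
\end{equation}
Then we fix $\Lambda$ as in (V3), within distance $\eta/2$ of $K$. We take it
so small that $m_0\le V\le m_0+\nu$ on $\overline\Lambda$ and $V$ is Lipschitz
near $\overline\Lambda$. By the continuity of Alexander--Spanier cohomology
\cite{Sp}, we may also require that $H^j(\overline\Lambda;\F)\ne0$ whenever
$H^j(K;\F)\ne0$. The outer unit normal of $\Lambda$ is denoted by $n$.

\subsection{A function $\Theta$}

Let $\calE$ consist of the coordinate vectors $e_1,\dots,e_N$ and the vectors
$(\cos1)e_j+(\sin1)e_{j+1}$, $j<N$. The closed group generated by the
reflections in the hyperplanes $e^\perp$, $e\in\calE$, contains the rotation by
the angle $2$ in each plane $\langle e_j,e_{j+1}\rangle$. It therefore contains
$SO(N)$. We measure distances between peaks with a function adapted to $\calE$,
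constructed as in \cite{Gr}.

\begin{lemma}\label{lem:graf}
There is a smooth, even, convex function $\Theta$ on $\R^N$ such that
$|y|^2\le\Theta(y)\le|y|^2+C$ and, for every $e\in\calE$,
\[
\partial_e\Theta(y)=0\quad\text{if }|y\cdot e|\le3\rho,\qquad
(y\cdot e)\,\partial_e\Theta(y)\ge0\quad\text{for all }y .
\]
\end{lemma}

\begin{proof}
Let $Z$ run over the subspaces spanned by subsets of $\calE$, with orthogonal
projections $\Pi_Z$. For numbers $0=A_0<A_1<\dots<A_N$ put
\[
\Theta_0(y)=\max_Z\big(|y|^2-|\Pi_Zy|^2+A_{\dim Z}\big).
\]
Suppose that $|y\cdot e|\le5\rho$ and that the maximum is attained at some
$Z\not\ni e$, of dimension $j$. Comparison with the subspace $\{0\}$ gives
$|\Pi_Zy|^2\le A_j$. Hence $|\Pi_{Z+\R e}y|^2\le C_\calE(A_j+\rho^2)$. If we
choose $A_{j+1}>A_j+C_\calE(A_j+\rho^2)$, then $Z+\R e$ gives a larger value,
which is impossible. So $\Theta_0$ does not depend on $y\cdot e$ in this slab.
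Let $\Theta$ be its convolution with a radial mollifier supported in $B_1$. The
sign condition follows from convexity.
\end{proof}

For large $R$, the inequality $\Theta(y)\ge4R^2$ implies $|y|\ge R$. On
$\{\Theta=4R^2\}$ we have $|y|\le2R$ and $1\le|\nabla\Theta|\le CR$.

\section{A penalized functional $J_\e$}

Let $H_\e$ be the Hilbert space with norm
$\|u\|_\e^2=\int|\nabla u|^2+V_\e u^2$. Let $\chi\in C_0^\infty(B_{1/4};[0,1])$
equal $1$ on $B_{1/8}$, and let $R$ be large. The positions of the peaks range
over
\[
X=\{x\in(\overline\Lambda/\e)^k:\ \Theta(x_i-x_j)\ge4R^2\text{ for }i\ne j\}.
\]
For $z=(x,t,u)\in\R^{Nk}\times\R^k\times H_\e$ we put
$v_i(y)=\chi(y/R)\,u(y+x_i)$ and
\[
J_\e(z)=\frac12\|u\|_\e^2-\int F_0(u)-\sum_i\int\zeta(y-x_i)F_1(u)
+\sum_i\Big[A(P(v_i)-t_i)^2+|\beta(v_i)|^2\Big].
\]
We look for critical points in
\[
\calD=\{z:\ x\in X,\ \ |t_i|\le\tau,\ \ v_i\in\calO_r,\ \ M(v_i)\le\ell
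\ \text{ for all }i\}.
\]
This set is closed, because $\ell<\inf_{\partial\calO_r}M$. After a change of
variables, $x_i$ enters $J_\e$ and $M(v_i)$ only through smooth cutoffs, so
these functions are of class $C^1$ in $z$. Since the $v_i$ are bounded in
$H^1$,
\begin{equation}\label{eq:coer}
J_\e(z)\ge c\|u\|_\e^2-Ck\qquad\text{on }\calD .
\end{equation}
The next lemma involves no restriction on $k$.

\begin{lemma}\label{lem:compact}
Consider a sequence along which $\e\to0$ and $R\to\infty$, together with points
$z\in\calD$, numbers $\lambda_0,\dots,\lambda_k\ge0$ and indices $i\ge1$.
Assume that $\lambda_i=\max_{j\ge1}\lambda_j$, that $\lambda_0+\lambda_i=1$,
and that
\begin{equation}\label{eq:res}
(1+\|u\|_\e)\,\Big\|\lambda_0\partial_uJ_\e
+\sum_{j\ge1}\lambda_j\partial_u[M(v_j)]\Big\|
\end{equation}
tends to $0$. Then along a subsequence $v_i\to U$ in $H^1$, and
$M'_{t}(U)+\nu'U=0$ with $t=\lim\lambda_0t_i$ and
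$\nu'=\lim\lambda_0(V(\e x_i)-m_0)$.
\end{lemma}

\begin{proof}
Fix $\rho_1\ge4\rho$ and let $\sigma^2=\uV/8$. Take $\phi_0$ with values in
$[0,1]$ and $|\nabla\phi_0|\le1$, equal to $0$ on the balls $B(x_j,3\rho)$ and
to $1$ outside the balls $B(x_j,4\rho)$. Put
\[
\phi_1=\min\{1,\ e^{\sigma(|y-x_i|-\rho_1)},\ e^{\sigma(R/4-|y-x_i|)}\},\qquad
\phi=\phi_0\phi_1,\qquad d_j=\sup_{B(x_j,4\rho)}\phi_1^2 .
\]
The points $x_j$ are $R$-separated, so
$\sum_jd_j\le Ce^{-2\sigma\rho_1}+o(1)$.

We test with $\phi^2u$. We use the identity
$\nabla u\cdot\nabla(\phi^2u)=|\nabla(\phi u)|^2-|\nabla\phi|^2u^2$ and the
fact that $\phi\,\zeta(\cdot-x_j)=0$ for all $j$. Writing $\phi v_j$ for
$\phi(\cdot+x_j)v_j$, we obtain
\begin{align*}
M'(v_j)(\phi^2v_j)&\ge c\|\phi v_j\|_{H^1}^2-Cd_j,\\
|P'(v_j)(\phi^2v_j)|&\le C\|\phi v_j\|_{H^1}^2+Cd_j,\\
\partial_uJ_\e(\phi^2u)&\ge c\|\phi u\|_\e^2
-Cr\sum_j\|\phi v_j\|_{H^1}^2-C\sum_jd_j ,
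\end{align*}
with constants independent of $r$. The second line uses
$\int|v_j|^{p-1}(\phi v_j)^2\le C\|\phi v_j\|_{H^1}^2$, and the third uses
$|P(v_j)-t_j|\le Cr$. Now $\sum_j\|\phi v_j\|^2_{H^1}\le C\|\phi u\|_\e^2$, the
number $r$ is small, and all $\lambda_j\le1$. Hence
\[
\|\phi v_i\|_{H^1}^2\le
C\big(\lambda_0\|\phi u\|_\e^2+\lambda_i\|\phi v_i\|_{H^1}^2\big)
\le Ce^{-2\sigma\rho_1}+o(1).
\]
Since $\phi v_i=v_i$ outside $B_{\rho_1}$, the tails of $v_i$ are uniformly
small. On test functions supported in a fixed ball about $x_i$, the functional
in \eqref{eq:res} coincides, after translation, with
$M'_{\lambda_0t_i}(v_i)+\lambda_0(V_\e(\cdot+x_i)-m_0)v_i$. Local strong
convergence and the limit equation follow as in Lemma \ref{lem:local}(iii).
\end{proof}

\begin{proposition}\label{prop:fibre}
There is $R_0$ such that the following holds for $R\ge R_0$, $\e\le1/R_0$,
every $k$ and every $z\in\calD$.
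\begin{itemize}
\item[\rm(i)] Let $\lambda_0,\dots,\lambda_k\ge0$ satisfy
$\lambda_0+\max_{j\ge1}\lambda_j=1$, with $\lambda_j=0$ whenever $M(v_j)<\ell$.
If the quantity \eqref{eq:res} is at most $1/R_0$, then $M(v_j)<\ell$ for all
$j$.
\item[\rm(ii)] If $\partial_uJ_\e=0$ and $|t_i|=\tau$, then
$t_i\,\partial_{t_i}J_\e<0$.
\item[\rm(iii)] If $\partial_uJ_\e=0$ and $\partial_tJ_\e=0$, then $u$ and the
vectors $\pi_i=\partial_{x_i}J_\e$ have the following properties.
\begin{itemize}
\item[\rm(P1)] $u>0$ and $\Delta u=V_\e u-f(u)-\sum_ih_i(y,u)$, where
\[
h_i(y,s)=\frac{\pi_i\cdot(y-x_i)}{\int_{B(x_i,\rho)}\psi(u)}\;
\psi'(s)\,\mathbf 1_{B(x_i,\rho)}(y).
\]
\item[\rm(P2)] $u\le\delta/2$ outside the balls $B(x_i,\rho)$, and
$u\le C\sum_ie^{-c|y-x_i|}$ in $\R^N$.
\item[\rm(P3)] As $\e\to0$ and $R\to\infty$, we have $\max_i|\pi_i|\to0$. For
any choice of indices $i$, a subsequence of $u(\cdot+x_i)$ converges in
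$C^1_{\rm loc}$ to a solution of \eqref{eq:lim} with $a=\lim V(\e x_i)$. This
solution is $C^1$-close to $S$ as in Lemma \ref{lem:local}{\rm(ii)}.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
We argue along sequences and use Lemma \ref{lem:compact}.

(i) By \eqref{eq:tau}, $M(v_i)<\ell$ for every index $i\ge1$ at which
$\lambda_i$ is maximal. Thus $\lambda_j=0$ for all $j\ge1$, and then every
index is maximal.

(ii) We have $\partial_{t_i}J_\e=-2A(P(v_i)-t_i)$. By Lemma \ref{lem:local}(ii)
and \eqref{eq:tau}, the limit of $P(v_i)-t_i$ is nonzero and has the sign of
$t_i$.

(iii) Here $P(v_i)=t_i$, so
\[
-\Delta u+V_\e u=f_0(u)+\sum_i\zeta(y-x_i)
\big[f_1(u)-2\beta(v_i)\cdot(y-x_i)\psi'(u)\big].
\]
As before, $u>0$. Elliptic estimates improve the convergence of $v_i$ to
$C^1_{\rm loc}$, and $\beta(v_i)\to0$. In particular $u\le\delta/2$ for
$\rho\le|y-x_i|\le3\rho$. Outside the balls $B(x_i,3\rho)$ we have
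$-\Delta u+\frac34\uV u\le0$, and comparison gives (P2). The terms of
$\partial_{x_i}J_\e$ containing $\nabla\zeta$ therefore vanish, and
$\pi_i=-2\beta(v_i)\int_{B(x_i,\rho)}\psi(u)$. This gives (P1) and (P3).
\end{proof}

We call $z\in\calD$ \emph{stationary} if $\partial_uJ_\e=0$,
$\partial_tJ_\e=0$ and
\begin{equation}\label{eq:kkt}
\pi_i+\kappa_i\,n(\e x_i)+\sum_{j\ne i}\mu_{ij}\nabla\Theta(x_i-x_j)=0
\qquad\text{for all }i .
\end{equation}
Here $\kappa_i\ge0$ vanishes unless $\e x_i\in\partial\Lambda$, and
$\mu_{ij}=\mu_{ji}\ge0$ vanishes unless $\Theta(x_i-x_j)=4R^2$.

\section{The boundary of the neighborhood $\calD$}

In this section we show that the constraints defining $X$ are inactive at
stationary points. The letter $t$ now denotes a level of $u$.

\subsection{A rearrangement inequality}

Let $\Sigma$ be $\R^{N-1}$ or $S^{N-1}$, and let $\Delta_0$ be the Laplacian of
the product $\Sigma\times\R$, with coordinates $(\theta,s)$. Let $u\ge0$ be a
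compactly supported function in $C^1\cap H^2(\Sigma\times\R)$. For each
$\theta$ and almost every $t>0$, the set $\{s:u(\theta,s)>t\}$ has finitely
many components $I=(s_-,s_+)$. We call the triples $(\theta,t,I)$ the
\emph{chords} of $u$, and we write
\[
\bar s=\frac{s_-+s_+}2,\qquad
\int_\calC(\cdots)=\int_\Sigma\int_0^\infty\sum_I(\cdots)\,dt\,d\theta .
\]
The one-dimensional coarea formula and Fubini's theorem give
\begin{equation}\label{eq:coarea}
\int_\calC h(\theta,s_\mp)=\int h\,(\partial_su)_\pm,\qquad
\int_\calC\int_Ih(\theta,s,t)\,ds
=\int_{\Sigma\times\R}\int_0^{u}h(\theta,s,t)\,dt .
\end{equation}
For a nondecreasing $w\in C^1(\R)$ define
\[
\calB(h)=\int_\calC w(\bar s)\,\big[h(\theta,s_-)-h(\theta,s_+)\big].
\]
By \eqref{eq:coarea}, $\calB$ is a continuous linear form on $L^2$. It vanishes
on every function of $u$.

\begin{lemma}\label{lem:rearr}
We have $\calB(\Delta_0u)\ge0$. Suppose moreover that $\Sigma=\R^{N-1}$ and
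that $(s_-(\theta,t),s_+(\theta,t))$ is a $C^1$ family of chords, parametrized
by a closed ball $Q$ of the $(\theta,t)$-space. Then
\[
\calB(\Delta_0u)\ge c\int_Qw'(\bar s)\,|\nabla\bar s|^2\,d\theta\,dt,
\]
where $c>0$ depends only on $N$ and on a bound for $|\nabla s_\pm|$.
\end{lemma}

\begin{proof}
The kernel of $e^{\varsigma^2\Delta_0}$ has the form
$H_\varsigma(\theta,\theta')\,\Phi_\varsigma'(s-s')$. Here $H_\varsigma\ge0$ is
symmetric, $\Phi_\varsigma=\Phi(\cdot/\varsigma)$, and $\Phi$ is the odd
primitive of a Gaussian. Since $u$ is the superposition of the indicator
functions of its chords,
\[
\calB(e^{\varsigma^2\Delta_0}u)=\int_\calC\int_\calC
w(\bar s)\,H_\varsigma(\theta,\theta')\,\Gamma(I,I'),
\]
where
\[
\Gamma(I,I')=\Phi_\varsigma(s_--s_-')+\Phi_\varsigma(s_+-s_+')
-\Phi_\varsigma(s_--s_+')-\Phi_\varsigma(s_+-s_-').
\]
The integral converges absolutely, because the set of chords has finite
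measure.

The function $\Gamma$ is antisymmetric. It is also the difference of the values
at $s_-$ and at $s_+$ of $\Phi_\varsigma'*\mathbf 1_{I'}$, which is a
decreasing function of $|s-\bar s'|$. So $\Gamma$ has the sign of
$\bar s-\bar s'$. As $\calB(u)=0$, we get
\[
\calB(\Delta_0u)=\lim_{\varsigma\to0}\frac1{2\varsigma^2}\int_\calC\int_\calC
\big(w(\bar s)-w(\bar s')\big)H_\varsigma(\theta,\theta')\,\Gamma(I,I'),
\]
with a nonnegative integrand. This proves the first claim.

For the second, keep only the pairs of chords in the given family with
$(\theta',t')=(\theta,t)-\varsigma\xi$ and $|\xi|\le1$. As $\varsigma\to0$, we
have $(w(\bar s)-w(\bar s'))/\varsigma\to w'(\bar s)\nabla\bar s\cdot\xi$ and
\[
\Gamma\to\Phi(\nabla s_-\cdot\xi)+\Phi(\nabla s_+\cdot\xi)
=2\Phi'(b)\,\nabla\bar s\cdot\xi
\]
for some $b$ with $|b|\le\max|\nabla s_\pm|$. Also
$H_\varsigma\ge c\varsigma^{1-N}$ and $d\theta'dt'=\varsigma^Nd\xi$. Fatou's
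lemma completes the proof.
\end{proof}

Let $u$ satisfy (P1)--(P3). We apply the lemma to $\tu(y)=\vartheta(\e y)u(y)$.
Here $\vartheta$ is a cutoff equal to $1$ near $\overline\Lambda$ and supported
in a small neighborhood of it, on which $V$ is Lipschitz. Near the support of
$\tu$ we have $|\Delta u|\le Cu$, and so $|\nabla u|\le Cu$ by Harnack's
inequality. By (P2), $\tu$ satisfies the equation in (P1) up to an error
$O(e^{-c/\e})$, and $\int(\tu+|\nabla\tu|)\le Ck$.

\subsection{The peaks do not collide}

\begin{proposition}\label{prop:collide}
For every large $R$ there is $c(R)>0$ such that, if $\e k\le c(R)$, every
stationary point satisfies $\Theta(x_i-x_j)>4R^2$ for all $i\ne j$. Moreover,
for any $x\in X$, the relations \eqref{eq:kkt} with all $\pi_i$ replaced by $0$
force all $\kappa_i$ and $\mu_{ij}$ to vanish.
\end{proposition}

\begin{proof}
{\sl Step 1: The multipliers are $O(\e k)$.}
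Put $\kappa=\sum\kappa_i$ and $\mu=\max\mu_{ij}$. Let $Y$ be a Lipschitz vector
field supported in $\{\vartheta=1\}$, with $Y=n$ on $\partial\Lambda$.
Multiplying the equation in (P1) by $Y(\e y)\cdot\nabla u$ and integrating by
parts, we find $\sum_i\pi_i\cdot Y(\e x_i)=O(\e k)$. Each index belongs to at
most $C$ pairs with $\mu_{ij}\neq0$. So \eqref{eq:kkt} gives
\begin{equation}\label{eq:kappa}
\kappa\le C\e k+CR^2\e k\,\mu .
\end{equation}

Next take $e\in\calE$, $s=y\cdot e$, $\Sigma=e^\perp$ and $|w|\le1$, and form
$\calB$ with the chords of $\tu$. We have $\calB(f(\tu))=0$ and
$|\calB(V_\e\tu)|\le C\e\int\tu^2\le C\e k$. Every chord with $t>\delta$ lies
in one of the balls $B(x_i,\rho)$. Hence $-\calB(h_i)=(\pi_i\cdot e)\,w_i$,
where $w_i$ is the average of $w(\bar s)$ over the chords in $B(x_i,\rho)$ with
the weight $\psi'(t)|I|$. In particular,
\[
w(x_i\cdot e-\rho)\le w_i\le w(x_i\cdot e+\rho).
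\]
Thus $\calB(\Delta\tu)=\sum_i(\pi_i\cdot e)w_i+O(\e k)$, and \eqref{eq:kkt}
yields
\begin{equation}\label{eq:slab}
\calB(\Delta\tu)+\sum_{i<j}\mu_{ij}\,\partial_e\Theta(x_i-x_j)\,(w_i-w_j)
\le\kappa+C\e k .
\end{equation}
All terms on the left are nonnegative, by Lemmas \ref{lem:graf} and
\ref{lem:rearr}.

If $\mu>0$, choose a pair with $\mu_{ij}=\mu$ and a coordinate vector $e$ with
$|\partial_e\Theta(x_i-x_j)|\ge N^{-1/2}$. Then $|(x_i-x_j)\cdot e|>3\rho$, so
we can choose $w$ with $|w_i-w_j|=1$. This gives $\mu\le C(\kappa+\e k)$.
Together with \eqref{eq:kappa} and \eqref{eq:slab} we obtain, when $R^2\e k$ is
small,
\begin{equation}\label{eq:small}
\kappa+\mu+\calB(\Delta\tu)\le C\e k
\qquad\text{for all }e\in\calE\text{ and }|w|\le1 .
\end{equation}
If the $\pi_i$ are replaced by $0$, the same computations with
$w_i=w(x_i\cdot e)$ give $\kappa\le CR^2\e k\mu$ and $\mu\le C\kappa$. This
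proves the last assertion of the proposition.

\medskip
{\sl Step 2: A limit with $R$ fixed.}
Suppose that the first assertion fails for arbitrarily large $R$, and fix such
an $R$. There are stationary points with $\e k\to0$ and
$\Theta(x_1-x_2)=4R^2$. By \eqref{eq:kkt} and \eqref{eq:small},
$\max|\pi_i|\to0$. Translate $x_1$ to the origin and pass to a limit in
$C^1_{\rm loc}$. We obtain a bounded positive solution $u$ of
\[
\Delta u=au-f(u)\quad\text{in }\R^N,\qquad m_0\le a\le m_0+\nu .
\]
It satisfies (P2) for a finite or infinite $R$-separated set $\{x_j\}$, with
$x_1=0$, $|x_2|\le2R$ and $u(x_j)>\delta$.

Call a bounded chord of $u$ in a direction $e\in\calE$ \emph{regular} if
$\partial_eu\ne0$ at both ends. By the implicit function theorem, such a chord
belongs to a $C^1$ family of chords, which is a $C^1$ limit of families of
chords of the approximating functions. Lemma \ref{lem:rearr} with $w=\tanh$ and
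\eqref{eq:small} then show that
\begin{equation}\label{eq:Z}
\bar s\text{ is locally constant on the set of regular chords in each direction }
e\in\calE .
\end{equation}

\medskip
{\sl Step 3: There is a sphere around $x_1$ on which $\nabla u=0$.}
Write $u_j=\partial_ju$. Since $\Delta u$ is a continuous function of $u$, we
have in the sense of distributions
\[
\operatorname{div}(u_i\nabla u_j-u_j\nabla u_i)
=\partial_j(u_i\Delta u)-\partial_i(u_j\Delta u)=0 .
\]
That is, $\operatorname{div}(u_i^2\nabla(u_j/u_i))=0$ where $u_i\ne0$. By
Schauder theory, $\nabla u/|\nabla u|$ is of class $C^{1,\alpha}$ on
$\{\nabla u\ne0\}$, with uniform estimates where $|\nabla u|$ is bounded below.
So the curvatures of regular level sets vary continuously with the level, and
under $C^1$ convergence of such solutions.

Let $\Omega_t$ be the component of $\{u>t\}$ containing $0$. Call $t$
\emph{good} if $\Omega_t$ is bounded and convex, $\nabla u\ne0$ on
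$\partial\Omega_t$, and $\partial\Omega_t$ has positive principal curvatures.
The good levels form an open set. The elements of $S$ are strictly subharmonic
where they are at most $\delta$, so their radial derivative is negative there.
By (P3), if $r$ is small and $R$ is large, the level $\delta/2$ is good and
$\Omega_{\delta/2}=\{u>\delta/2\}\cap B_\rho$. Let $(t_*,\delta/2]$ be the
largest interval of good levels ending at $\delta/2$.

For each $e\in\calE$, the chords of the sets $\Omega_t$, $t_*<t<\delta/2$, are
regular and form a connected family. By \eqref{eq:Z}, all these sets are
symmetric about one hyperplane orthogonal to $e$. These hyperplanes pass
through the barycenter $o$ of any one of the sets. By the choice of $\calE$,
the $\Omega_t$ are balls centered at $o$. Since $u\le\delta/2$ on
$\Omega_t\setminus\Omega_{\delta/2}$, they contain no $x_j$ with $j\ne1$. As
$t\downarrow t_*$ they therefore increase to a ball $B(o,r_*)$ with
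$r_*\le3R$.

On its boundary $\Sigma_*$ we have $u=t_*>0$, and $\nabla u$ is radial with
constant length. If this length were positive, $t_*$ would be good, contrary to
maximality. Hence $\nabla u=0$ on $\Sigma_*$.

\medskip
{\sl Step 4: Conclusion.}
We now let $R\to\infty$. First, $r_*\to\infty$. Otherwise (P3) would give a
decaying positive solution which is subharmonic outside a ball, and constant
with zero gradient on its boundary. This contradicts Hopf's lemma. Next,
$t_*\to0$. Otherwise, by (P2), the large connected set $\Sigma_*$ would stay
within a bounded distance of the $R$-separated set $\{x_j\}$.

Let $d(y)=\min_j|y-x_j|$ and $d_1(y)=\min_{j\ne1}|y-x_j|\ge d(y)$. By (P2) and
(f2), $f(u)/u\to0$ uniformly as $d\to\infty$. Comparison with exponentials
gives, for every small $\eta'>0$,
\[
C_{\eta'}^{-1}e^{-(\sqrt a+\eta')d}\le u\le C_{\eta'}e^{-(\sqrt a-\eta')d}.
\]
Put $d_*=-a^{-1/2}\log t_*$. Since $d\le r_*+\rho$ on $\Sigma_*$, it follows
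that $d=d_*+o(r_*)$ uniformly on $\Sigma_*$.

By Harnack's inequality, the translates of $u/t_*$ by points of $\Sigma_*$
subconverge to entire solutions of $\Delta\omega=a\omega$, with $\omega=1$ and
$\nabla\omega=0$ on a hyperplane. By analyticity, $\omega=\cosh(\sqrt a\,s)$,
where $s$ is the distance to this hyperplane. Thus $u\ge(1+c)t_*$ on
$\partial B(o,r_*+1)$.

On the other hand, apply the maximum principle outside $B(o,r_*)$ and outside
large fixed balls about the $x_j$, $j\ne1$. It gives
\[
u\le t_*+C_{\eta'}\sum_{j\ne1}e^{-(\sqrt a-\eta')|y-x_j|}
\le t_*+C'_{\eta'}e^{-(\sqrt a-2\eta')d_1(y)}\qquad\text{outside }B(o,r_*).
\]
The two bounds imply $d_1\le d_*+o(r_*)$ on $\Sigma_*$. Hence
$d_1=d_*+o(r_*)$ on $\Sigma_*$.

The points $(x_j-o)/r_*$, $j\ne1$, are $\frac13$-separated and lie outside
$B_1$. Along a subsequence they converge to a nonempty discrete set whose
distance function is constant on $\partial B_1$. Only finitely many of its
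points realize this distance. One of them is therefore at constant distance
from an open subset of $\partial B_1$, and so it is the origin. This is
impossible, since it lies outside $B_1$.
\end{proof}

\subsection{The peaks stay in the well}

From now on we write $\xi_i=\e x_i$.

\begin{lemma}\label{lem:ray}
Given $r_0,\eta_0>0$, there are $\sigma>0$ and $\rho_1\ge\rho$ with the
following property. Let $u$ satisfy {\rm(P1)--(P3)} for $R$-separated points
$x_i\in\overline\Lambda/\e$, with $R$ large and $\e$ small. If
$r_0\le\dist(\xi_*,\Lambda)\le1$, then
\begin{equation}\label{eq:ray}
\sum_i|\xi_i-\xi_*|^{2-N-\sigma/\e}
\Big(a_i-\frac{b_i}\e\,\pi_i\cdot(\xi_i-\xi_*)+\eta_0\Big)\ge0
\end{equation}
for some $b_i\in[\frac12,2]$, where
\[
a_i=\frac12\int_{B(x_i,\rho_1)}(\e y-\xi_*)\cdot\nabla V(\e y)\,u^2\,dy .
\]
\end{lemma}

\begin{proof}
We may assume that $\xi_*=0$ and that $\vartheta$ is supported within $r_0/2$
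of $\Lambda$. Use the coordinates $y=e^s\theta$, $\theta\in S^{N-1}$. Then
$\Delta_0=|y|^2\Delta-(N-2)\partial_s$ and $ds\,d\theta=|y|^{-N}dy$. Put
$\alpha=\sigma/\e$ and $\varpi(y)=|y|^{2-N-\alpha}$. For $\e\le\sigma/4$ we
have
\begin{equation}\label{eq:weight}
|\log\varpi(y)-\log\varpi(x_i)|\le C\sigma|y-x_i|
\qquad\text{on the support of }\tu .
\end{equation}
Apply Lemma \ref{lem:rearr} with $w(s)=-e^{-\alpha s}$. For small $\sigma$, the
error $O(e^{-c/\e})$ in the equation for $\tu$ contributes $o(\varpi(x_1))$. We
obtain
\begin{multline}\label{eq:chords}
\int_\calC e^{-\alpha\bar s}\Big\{(N-2)
\big(|\partial_s\tu(s_-)|+|\partial_s\tu(s_+)|\big)\\
+\int_I\partial_s\Big[|y|^2\Big(V_\e t-f(t)-\sum_ih_i(y,t)\Big)\Big]ds\Big\}
\ge-o(\varpi(x_1)).
\end{multline}
We split the chords at a small level $t_0<\delta$.

{\sl Chords with $t<t_0$.} Here $h_i=0$, and the inner integrand is
$O(te^{2s})$. Since $\alpha\ge4$ and $x^{-1}\sinh x$ is increasing,
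\[
e^{-\alpha\bar s}\int_Ie^{2s}ds\le\int_Ie^{(2-\alpha)s}ds .
\]
Moreover $e^{-\alpha\bar s}\le e^{-\alpha s_-}$ and
$|\partial_s\tu(s_\pm)|\le Ce^{s_-}$. By \eqref{eq:coarea}, (P2) and
\eqref{eq:weight}, for small $\sigma$ these chords contribute at most
\[
C\int\varpi\min\{\tu,t_0\}^2+C\int_{\{\tu<t_0\}}\varpi|\nabla\tu|
\le C\sqrt{t_0}\int_{\{\tu>0\}}\varpi\sqrt u
\le C\sqrt{t_0}\sum_i\varpi(x_i).
\]

{\sl Chords with $t\ge t_0$.} By (P2), each of them lies in one of the disjoint
balls $B(x_i,\rho_1)$, where $\rho_1$ depends only on $t_0$. Along such a
chord, $e^{-\alpha\bar s}|y|^{2-N}=\varpi(x_i)(1+O(\sigma\rho_1))$. In the same
ball, $\partial_sV_\e=\e y\cdot\nabla V(\e y)$ and
\[
\partial_s\big[|y|^2\pi_i\cdot(y-x_i)\big]
=|y|^2\big(\pi_i\cdot x_i+3\pi_i\cdot(y-x_i)\big).
\]
By \eqref{eq:coarea} and (P3), the chords in $B(x_i,\rho_1)$ contribute
\[
\varpi(x_i)\Big(Z_i+a_i-b_i\,\pi_i\cdot x_i
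+O(\sigma\rho_1+\sqrt{t_0})+o(1)\Big),
\]
where $b_i=1+O(\sigma\rho_1)$ and
\[
Z_i=\int_{B(x_i,\rho_1)}\Big[(N-2)\Big(\frac y{|y|}\cdot\nabla u\Big)^2
+V_\e u^2-2F(u)\Big]dy .
\]

Let $U$ solve \eqref{eq:lim} and let $|e|=1$. Multiplication by
$(y\cdot e)\partial_eU$ gives
$\int(\partial_eU)^2=\int[\frac12|\nabla U|^2+\frac a2U^2-F(U)]$. The left side
is thus independent of $e$, and equals $\frac1N\|\nabla U\|_2^2$. Consequently
\[
\int\big[(N-2)(\partial_eU)^2+aU^2-2F(U)\big]=0 .
\]
By (P2) and (P3), $Z_i=O(\sqrt{t_0})+o(1)$ uniformly in $i$. Choosing first
$t_0$ and then $\sigma$ small, we deduce \eqref{eq:ray} from \eqref{eq:chords}.
\end{proof}

\begin{proposition}\label{prop:well}
If $R$ is large and $\e k\le c(R)$, with $c(R)$ small enough, then every
stationary point satisfies $\xi_i\in\Lambda$ for all $i$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:collide}, $\pi_i=-\kappa_in(\xi_i)$. Choose $r_0\le1$
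such that $\Lambda$ has an exterior ball of radius $2r_0$ at each boundary
point. Suppose that $\xi_1\in\partial\Lambda$, and put
$\xi_*=\xi_1+r_0n(\xi_1)$. Then
\begin{equation}\label{eq:ext}
|\xi-\xi_*|^2\ge r_0^2+\tfrac12|\xi-\xi_1|^2
\qquad\text{for }\xi\in\overline\Lambda .
\end{equation}
By (V3) there is $r_1>0$, independent of $\xi_1$, such that
$(\xi-\xi_*)\cdot\nabla V(\xi)\le-\gamma r_0/2$ a.e.\ in $B(\xi_1,2r_1)$, and
$(\xi-\xi_*)\cdot n(\xi)\le0$ on $\partial\Lambda\cap B(\xi_1,2r_1)$.

For $|\xi_i-\xi_1|\le r_1$ we thus have
$a_i\le-\frac14\gamma r_0\int_{B(x_i,\rho)}u^2\le-2\eta_0$, with $\eta_0>0$
independent of $\rho_1$. Apply Lemma \ref{lem:ray} with this $\eta_0$. For
these indices, which include $i=1$, the bracket in \eqref{eq:ray} is at most
$-\eta_0$. There are $O(1/\e)$ other indices. Their brackets are $O(1/\e)$, and
by \eqref{eq:ext} their weights are at most $e^{-c\sigma/\e}$ times the weight
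of the first. So the sum in \eqref{eq:ray} is negative for small $\e$, a
contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}

We fix a large $R$ and assume that $\e k$ is small. The constraints defining
$\calD$ are divided into two classes:
\begin{itemize}
\item \emph{entrance} constraints: $M(v_i)-\ell\le0$ and
$\e^{-1}d_\Lambda(\e x_i)\le0$;
\item \emph{exit} constraints: $t_i^2-\tau^2\le0$ and
$4R^2-\Theta(x_i-x_j)\le0$.
\end{itemize}
Let $X^-\subset X$ and $\calD^-\subset\calD$ be the sets where some exit
constraint is active. For $z\in\calD$, let $\mathcal H(z)$ be the convex hull
of $J_\e'(z)$, the derivatives of the active entrance constraints, and the
negatives of the derivatives of the active exit constraints.

\begin{proposition}\label{prop:PS}
Let $z_n\in\calD$, with $J_\e(z_n)$ bounded and
$\dist(0,\mathcal H(z_n))\to0$. Then a subsequence converges to a critical
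point of $J_\e$ at which no constraint is active.
\end{proposition}

\begin{proof}
By \eqref{eq:coer}, the sequence is bounded. Take convex combinations tending
to $0$. We may assume that their coefficients converge, as do the components
$x$ and $t$ of $z_n$. Let $\lambda_0$ and $\lambda_j$ be the coefficients of
$J_\e'$ and of the derivative of $M(v_j)$.

Suppose that $\lambda_0+\max_j\lambda_j\to0$. The $t$-components then show that
the coefficients of the constraints on $t$ tend to $0$. The $x$-components and
the last assertion of Proposition \ref{prop:collide} show the same for the
remaining coefficients. This is impossible, since the coefficients sum to $1$.

We can therefore divide by $\lambda_0+\max_j\lambda_j$. Proposition
\ref{prop:fibre}(i) gives $\lambda_j=0$ for $j\ge1$ and large $n$. Hence
$\partial_uJ_\e(z_n)\to0$. The coefficient of the principal part of
$\partial_uJ_\e$ is $1+O(r)$. As in Lemma \ref{lem:local}(iii), a subsequence
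of $u_n$ converges strongly.

At the limit point, $\partial_uJ_\e=0$, and $\partial_{t_i}J_\e$ is a
nonnegative multiple of $t_i$ which vanishes unless $|t_i|=\tau$. By
Proposition \ref{prop:fibre}(i) and (ii), we have $M(v_i)<\ell$, $|t_i|<\tau$
and $\partial_tJ_\e=0$. So the limit is stationary, and Propositions
\ref{prop:collide} and \ref{prop:well} complete the proof.
\end{proof}

We turn to the topology of $(X,X^-)$. Let $q$ be the largest integer with
$H^q(\overline\Lambda;\Z)\ne0$. By the choice of $\Lambda$ we have $q\ge1$, and
$q\ge2$ in case (ii) of Theorem \ref{thm:main}. This group is finitely
generated, so it contains a class which is nonzero modulo some prime $\pp$. The
cohomology of $\overline\Lambda$ vanishes above degree $q$ for every
coefficient group. By obstruction theory (Hopf's theorem, see
\cite[Chapter 8]{Sp}), our class is the pullback of a generator of
$H^q(S^q;\Z)$ under a smooth map $\varphi:\overline\Lambda\to S^q$. From now on
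the coefficients are $\Z/\pp$.

Put $l=\lfloor k/\pp\rfloor$ if $q\ge2$, and $l=0$ if $q=1$. The group
$\calG=(\Z/\pp)^l$ acts by cyclic permutations of $l$ disjoint blocks of $\pp$
indices. It acts freely on $X$ and on $\calD$, and it preserves $J_\e$. For any
space on which $\calG$ acts freely, we denote by $\omega_1,\dots,\omega_l$ the
classes in $H^1$ of the quotient which classify the covering.

\begin{lemma}\label{lem:top}
If $\e kR$ is small, there is $\omega_0\in H^*(X/\calG,X^-/\calG)$ such that
$\omega_0\smile\omega_1\smile\dots\smile\omega_l\ne0$.
\end{lemma}

\begin{proof}
In a $k$-fold product, let $\triangle$ be the set of points with two equal
components. Put $\calF=(S^q)^k\setminus\triangle$. The manifold $\calF/\calG$
is orientable over $\Z/\pp$, because cycles of odd length are even
permutations.

If $l\ge1$, place the points of each block at the vertices of a small regular
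planar polygon in $S^q$. Use disjoint coordinate discs for different blocks,
and fix the remaining points elsewhere. Rotating each polygon through the angle
$2\pi/\pp$ defines a map $(S^1)^l\to\calF/\calG$, under which
$\omega_1\cdots\omega_l$ pulls back to a nonzero class. By Poincar\'e duality,
for any $l\geq0$ there is
\[
\omega\in H^*_c(\calF/\calG)=H^*((S^q)^k/\calG,\triangle/\calG)
\]
such that $\omega\,\omega_1\cdots\omega_l$ is nonzero on the fundamental class.

We claim that the pullback of this product by $\varphi^k$ is nonzero in
$H^*(\overline\Lambda^k/\calG,\triangle/\calG)$. A homotopy of $\varphi$ does
not change the pullback, so for this purpose we may take $\varphi$ simplicial.
Choose a simplicial $q$-cycle $Z$ mod $\pp$ which is mapped to the fundamental
cycle of $S^q$. The chain $Z\times\dots\times Z$ is $\calG$-invariant, and
$\calG$ acts freely off $\triangle$. After barycentric subdivision, this chain
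therefore descends to a cycle of $\overline\Lambda^k/\calG$ relative to
$\triangle/\calG$. Its image is the fundamental class, which proves the claim.

Identify $X$ with a subset of $\overline\Lambda^k$ by $x\mapsto\e x$. Let
$\triangle'\subset\overline\Lambda^k$ be the set where
$\Theta(x_i-x_j)\le4R^2$ for some $i\ne j$. The map $\varphi^k$ sends
$\triangle'$ to configurations with two points at distance at most
$d=2\e R\operatorname{Lip}\varphi$.

We now collapse such pairs. Given $y_1,\dots,y_k\in S^q\subset\R^{q+1}$,
replace each coordinate $y_i^m$ by
\[
y_i^m-\Big|(-\infty,y_i^m]\cap\bigcup_j[y_j^m-d,\,y_j^m+d]\Big| .
\]
Each point moves by at most $2kd\sqrt{q+1}<1$, so we can project back to $S^q$.
The resulting map $\Xi$ of $(S^q)^k$ is continuous and equivariant, and it
identifies any two points at distance at most $d$. The projected linear
homotopy joins $\Xi$ to the identity through equivariant maps preserving
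$\triangle$.

Thus $\Psi=\Xi\circ\varphi^k$ maps $(\overline\Lambda^k,\triangle')$ to
$((S^q)^k,\triangle)$. The class $\Psi^*(\omega\,\omega_1\cdots\omega_l)$ is
nonzero, since by the claim its restriction to
$(\overline\Lambda^k/\calG,\triangle/\calG)$ is nonzero. By excision, it is a
nonzero class of $(X/\calG,X^-/\calG)$. Finally, $\Psi$ is an equivariant
proper map from the open set $\Psi^{-1}(\calF)\subset X\setminus X^-$ to
$\calF$. So this class equals $(\Psi^*\omega)\,\omega_1\cdots\omega_l$, and we
take $\omega_0=\Psi^*\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=X\times[-\tau,\tau]^k$, and let $B^-\subset B$ be the set where an exit
constraint is active. The disc bundle $B/\calG\to X/\calG$ is orientable over
$\Z/\pp$. By the Thom isomorphism, Lemma \ref{lem:top} also holds for
$(B,B^-)$. Fix $U_0\in S$. Since $M(U_0)=E<\ell$ and $R$ is large, the formula
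\[
u(y)=\sum_i\chi\big(2(y-x_i)/R\big)\,U_0(y-x_i)
\]
defines an equivariant section of the projection $(\calD,\calD^-)\to(B,B^-)$.
For $b\in\R$ put $\calD^b=\calD^-\cup\{z\in\calD:J_\e(z)\le b\}$. We obtain a
class $\omega_0\in H^*(\calD/\calG,\calD^-/\calG)$ such that
\begin{equation}\label{eq:cup}
\omega_0\,\omega_1\cdots\omega_l\ne0\quad\text{in }
H^*(\calD^b/\calG,\calD^-/\calG)\quad\text{for large }b .
\end{equation}

Suppose that $J_\e$ has finitely many critical points in $\calD$. We show that
it has at least $l+1$ critical values, by the Lusternik--Schnirelmann argument
with an exit set in the manner of Wa\.zewski. Let $\mathcal N$ be an invariant
union of small disjoint open balls about the critical points.

By Proposition \ref{prop:PS}, $\dist(0,\mathcal H(z))$ is bounded below on each
sublevel set of $J_\e$, outside any neighborhood of the critical points.
Separation, a partition of unity and averaging over $\calG$ give there a
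bounded, equivariant, locally Lipschitz vector field with three properties:
$J_\e$ decreases at a uniform rate, the active entrance constraints strictly
decrease, and the active exit constraints strictly increase. Its trajectories
can leave $\calD$ only through $\calD^-$. They do so transversally, so the flow
stopped at $\calD^-$ is continuous.

It follows that, for each $b$ and small $b'>0$, the set
$\calD^{b+b'}\setminus\mathcal N$ deforms equivariantly in $\calD$ into
$\calD^{b-b'}$, with $\calD^-$ fixed. If $b$ is a regular value, $\mathcal N$
need not be removed. The classes $\omega_j$, $j\ge1$, vanish on
$\overline{\mathcal N}/\calG$. Suppose that a class
$\omega\in H^*(\calD/\calG,\calD^-/\calG)$ vanishes on $\calD^{b-b'}$. Then
$\omega\,\omega_j$ vanishes on $\calD^{b+b'}$, and so does $\omega$ itself if
$b$ is regular. By \eqref{eq:coer}, $\calD^b=\calD^-$ for very negative $b$.
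Hence \eqref{eq:cup} requires at least $l+1$ critical values.

At a critical point all $\pi_i$ vanish, so $v(x)=u(x/\e)$ solves \eqref{eq:v}
by (P1). By (P2), (P3) and the choice of $\Lambda$, it is a
$(k,\eta)$-solution, provided that $r$ was chosen small and $R$ large. The
function $u$ determines $(x,t)$ up to a permutation, because $x_i$ is the
barycenter of $\psi(u)$ on $B(x_i,\rho)$ and $t_i=P(v_i)$. It also determines
the critical value, which is $\frac12\|u\|_\e^2-\int F(u)$. So there are at
least $l+1$ distinct $(k,\eta)$-solutions, whether the critical set is finite
or not. This proves (i) and (ii). Taking $\eta$ small and summing over
$k\le c/\e$ gives the last assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Conditions (V2) and (V3) hold with tubular neighborhoods of $K$, and (f5) holds
by Lemma \ref{lem:sard}. Since $\cupl(K)=1$, the condition $\e_nk_n\to0$ is
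sufficient by Theorem \ref{thm:main}.

Conversely, consider $(k,\eta)$-solutions $v$ with $\e\to0$ and $\eta\to0$. The
functions $u=v(\e\,\cdot)$ satisfy (P1)--(P3) with $\pi_i=0$, $R=1/\eta$ and
$\Lambda=\{\dist(\cdot,K)<\frac14\}$.

Let $|e|=1$ and $\lambda>\max_{\xi\in K}\xi\cdot e$, and let $x^\lambda$ be the
reflection of $x$ in $\{x\cdot e=\lambda\}$. For $x\cdot e>\lambda$ we have
$V(x^\lambda)\le V(x)$, with strict inequality somewhere. The method of moving
planes (as in \cite{LN}) therefore gives $\partial_ev<0$ on
$\{x\cdot e=\lambda\}$. So all critical points of $v$ lie in the convex hull of
$K$, which is a flat disc. Since $v$ has a local maximum in $B(\xi_i,\e\rho)$,
each $\xi_i$ is within $\e\rho$ of this disc.

Choose $\eta_0>0$ such that $\int_{B(x_i,\rho)}u^2\ge8\eta_0$ for all $i$.
Apply Lemma \ref{lem:ray} with $\xi_*=0$ and $r_0=\frac12$, and fix $\rho_2$
much larger than $\rho_1$. Call $i$ \emph{deep} if $|\xi_i|\le1-\rho_2\e$.

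Let $i$ be deep and let $\xi=(\xi',\xi'')\in B(\xi_i,\e\rho_1)$, with
$\xi'\in\R^2$. Then $|\xi''|\le2\rho_1\e$, $1-|\xi'|\ge(\rho_2-\rho_1)\e$ and
$|\xi'|\to1$. Hence
\[
\xi\cdot\nabla V(\xi)=\frac{|\xi''|^2-|\xi'|(1-|\xi'|)}{\dist(\xi,K)}
\le-\frac12 .
\]
So the bracket in \eqref{eq:ray} is at most $-\eta_0$ for the deep indices. It
is at most $C$ for the others. The weight of a deep index is larger than that
of any index which is not deep. Thus $k\le Ck'$, where $k'$ is the number of
indices which are not deep. The corresponding $k'$ points lie within $C\e$ of
the circle $K$, and their mutual distances exceed $\e/\eta$. Hence
$k'\le C(1+\eta/\e)$, and $\e k\le C(\e+\eta)\to0$.
\end{proof}

\end{document}
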